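\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CL}{{\mathcal L}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Chowla's conjecture in several variables]
{On Chowla's conjecture for discriminants of polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discriminant, Chowla's conjecture, character sum, hyperplane arrangement, monodromy, zeta function.}

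\begin{abstract}
We prove the analogue of Chowla's conjecture for discriminants of polynomials in any number of variables, over a fixed finite field whose order is a sufficiently large power of an odd prime. The estimate holds for correlations of any given order, is uniform in the shifts, applies to short intervals, and saves a power of the number of terms. The proof combines a vanishing theorem for Kummer sheaves on arrangement complements with a general position theorem for the critical points of a random polynomial. It follows that the signs in the functional equations of distinct translates of a random hypersurface are asymptotically independent. It also follows that the sign is equidistributed in thin families, such as the surfaces through a given curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and notation}\label{sec:intro}

Let $p$ be an odd prime, $q$ a power of $p$, and $K$ an algebraic closure of $\F_q$. Fix $n\geq1$. We write $P_t$ for the space of polynomials of degree at most $t$ in $x_1,\dots,x_n$. It is an affine space over $\F_q$ of dimension $m(t)=\binom{n+t}{n}$, and unless a field is indicated its points are taken over $K$.

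For $d\geq2$ and $f\in P_d$, let $X_f\subset\PP^n$ be defined by the form $x_0^df(x/x_0)$, and let $\Delta(f)$ be the discriminant of this form. We normalise $\Delta$ to be a primitive polynomial with integer coefficients. Then $\Delta(f)\neq0$ precisely when $X_f$ is a smooth hypersurface (see \cite[\S2]{Sa}). Every character $\chi$ of $\F_q^\times$, including the trivial one, is extended to $\F_q$ by $\chi(0)=0$.

\begin{definition}\label{def:S}
Let $f_1,\dots,f_k\in P_d(\F_q)$ be distinct, let $\chi_1,\dots,\chi_k$ be characters of $\F_q^\times$, not all trivial, and let $D\leq d$. The associated {\it correlation sum} is
$$
S=\sum_{h\in P_D(\F_q)}\ \prod_{j=1}^k\chi_j\bigl(\Delta(f_j+h)\bigr).
$$
\end{definition}

When $n=1$ and $f$ is monic of degree $d$, the quadratic character of $\Delta(f)$ is the M\"obius function of $f$, up to a sign independent of $f$. Chowla's conjecture for $\F_q[x]$ is therefore the assertion that certain of these sums are $o(q^{m(D)})$, for $q$ fixed and $d\to\infty$. It was proved for $q>(pke)^2$, where $e=2.718\ldots$, by Sawin and Shusterman \cite{SS}. The limit $q\to\infty$ had been treated in \cite{CR}. For any odd $n$, the quadratic character of $\Delta(f)$ gives the sign in the functional equation of the zeta function of $X_f$ \cite{Sa}.

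Our goal is to establish the same cancellation for all $n$. We show in Theorem \ref{thm:main} that if $\eta>0$ and $q\geq q_0(n,k,p,\eta)$, then
\begin{equation}\label{eq:intro}
|S|\leq q^{(1-\delta)m(D)},\qquad \delta=\frac1{7(3p)^n},
\end{equation}
for all large $d$, all $D$ with $\eta d\leq D\leq d$, and all choices of the $f_j$ and $\chi_j$. For $n\geq2$ we know of no earlier result of this kind with $k\geq2$, and of none with a power saving. As in \cite{SS}, the field has to be large in terms of its characteristic. We prove nothing about prime fields, or about characteristic $2$.

We use the idea, due to \cite{CCG} and \cite{SS} when $n=1$, of varying a polynomial by $p$-th powers. This does not move the critical points, and the discriminant becomes a product of linear forms indexed by them. In one variable these forms are automatically in general position. In several variables the critical points may impose dependent conditions on polynomials, and most of our work goes into controlling this dependence.

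In the next section we bound character sums over arrangements whose directions are in general position up to a given rank. Section 3 shows that the critical points of a polynomial give such an arrangement, once a small subset is discarded, outside a set of polynomials of density exponentially small in $d^n$. These two results are combined in \S4 to prove \eqref{eq:intro}. In \S5 we treat sums over affine subspaces, and give the applications to zeta functions and Picard numbers.

\section{Kummer sheaves on arrangement complements}\label{sec:arr}

Cohomology is taken over $K$, with coefficients in $\overline\Q_\ell$-sheaves, where $\ell\neq p$. For a character $\chi$ of $\F_q^\times$ and an invertible function $\Phi$, we denote the corresponding lisse sheaf of rank one by $\CL_\chi(\Phi)$. A {\it Kummer sheaf} is a tensor product of such sheaves.

\subsection{Hyperplane sections and Betti numbers}
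We require the following form of the weak Lefschetz theorem \cite[3.4.1]{K1}.

\begin{itemize}
\item[(L)] Let $U$ be a smooth connected affine variety of dimension $w\geq1$, embedded as a locally closed subset of an affine space, and let $\CL$ be lisse on $U$. For a general hyperplane $Y$, the map $H^i(U,\CL)\to H^i(U\cap Y,\CL)$ is bijective if $i<w-1$ and injective if $i=w-1$.
\end{itemize}

The induction in the next proof is that of Katz \cite{K2}.

\begin{lem}\label{lem:betti}
Let $U$ be the complement of at most $M$ hyperplanes in $\A^w$, and let $\CL$ be a Kummer sheaf on $U$. Then
$$
b(U,\CL):=\sum_i\dim H^i(U,\CL)<2^{M+w+1}.
$$
\end{lem}
\begin{proof}
The sheaf $\CL$ comes from a character of the group of an abelian \'etale covering of degree prime to $p$. This group acts freely, so the equivariant Euler characteristic of the covering is a multiple of the regular representation \cite[Theorem 3.2]{DL}. Hence $\CL$ has the same Euler characteristic as $U$. By inclusion--exclusion, the latter has absolute value at most $2^M$.

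Since $U$ is affine, its cohomology vanishes above degree $w$. It follows from (L) that $b(U,\CL)\leq2^M+2\,b(U\cap Y,\CL)$. Induction on $w$ gives $b(U,\CL)\leq2^M(2^{w+1}-1)$.
\end{proof}

\subsection{A vanishing result}
Let $A$ be an affine space of dimension $w$ over $\F_q$, and let $\Phi_1,\dots,\Phi_k$ be non-zero polynomials on $A$, defined over $\F_q$. Suppose that over $K$ the zero set of $\prod_j\Phi_j$ is the union of the hyperplanes
$$
\lambda_x=t\qquad(x\in X,\ t\in T_x).
$$
Here $X$ is a finite set, the $\lambda_x$ are affine linear functions, and each $T_x$ is a finite subset of $K$. Let $U$ be the complement of these hyperplanes, and put $M=\sum_x|T_x|$ and $\CL=\bigotimes_j\CL_{\chi_j}(\Phi_j)$.

\begin{prop}\label{prop:sum}
Let $R\geq2$ be an integer, and assume the following.
\begin{enumerate}
\item Any $R$ of the functions $\lambda_x$ have linearly independent linear parts.
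\item For at least $R$ elements $x\in X$, the sheaf $\CL$ has non-trivial monodromy about one of the hyperplanes $\lambda_x=t$.
\end{enumerate}
Then $H^i_c(U,\CL)=0$ for $i>2w-R+1$, and
$$
\Bigl|\sum_{a\in A(\F_q)}\prod_j\chi_j(\Phi_j(a))\Bigr|\leq2^{M+w+1}q^{w-(R-1)/2}.
$$
\end{prop}
\begin{proof}
We compare $U$ with a product of curves, as Hattori \cite{Ha} did for generic complex arrangements. Put $r=R-1$, and note that $w>r$ and $|X|>r$. Let
$$
T=\prod_{x\in X}(\A^1\setminus T_x)\subset\A^X.
$$
Over $K$, the dual sheaf $\CL^\vee$ is the pullback under $\lambda=(\lambda_x):U\to T$ of an external product $\mathcal N=\boxtimes_x\mathcal N_x$ of Kummer sheaves. By (2), at least $R$ of the $\mathcal N_x$ have no global sections. The K\"unneth formula gives
\begin{equation}\label{eq:kun}
H^i(T,\mathcal N)=0\quad\text{for }i<R.
\end{equation}

Let $\Omega$ be the variety of affine maps $\phi=(\phi_x):\A^r\to\A^X$ with the following two properties. Any $r$ of the $\phi_x$ have independent linear parts, and no $r+1$ hyperplanes $\phi_x=t$, with distinct indices $x$ and with $t\in T_x$, have a common point. This is a dense open subset of an affine space, and so is connected.

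For $\phi\in\Omega$, consider in $\PP^r$ the hyperplanes $\phi_x=t$ together with the hyperplane at infinity. Take a subset of these which involves $s$ distinct indices $x$. If it contains the hyperplane at infinity, or two hyperplanes with the same index, its rank is $1+\min(r,s)$. Otherwise its rank is $\min(r+1,s)$. Thus the intersection lattice is constant over $\Omega$.

Blowing up the intersections in order of increasing dimension (cf.\ \cite{DP}) compactifies the family of complements $\phi^{-1}(T)$. The compactification is smooth and proper over $\Omega$, and its boundary has relative normal crossings. Kummer sheaves are tame along this boundary. By \cite[XIII, 2.1.11]{SGA} and Poincar\'e duality, the numbers
$$
\beta_i=\dim H^i(\phi^{-1}(T),\phi^*\mathcal N)
$$
are therefore independent of $\phi\in\Omega$.

Now apply (L) repeatedly. The $r$-planes which can be reached by successive general hyperplane sections form a dense set of $r$-planes. Starting from $T\subset\A^X$, we may therefore reach the image of some $\phi\in\Omega$, and \eqref{eq:kun} shows that $\beta_i=0$ for $i<r$. On the other hand, by (1) the restriction of $\lambda$ to a general $r$-plane in $A$ also belongs to $\Omega$. Starting from $U\subset A$, we obtain $\dim H^i(U,\CL^\vee)=\beta_i=0$ for $i<r$.

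Poincar\'e duality gives the first assertion. The second follows from the trace formula, Deligne's bound $q^{i/2}$ for the eigenvalues of Frobenius on $H^i_c(U,\CL)$ \cite{De}, and Lemma \ref{lem:betti}.
\end{proof}

\section{The critical points of a random polynomial}\label{sec:crit}

\subsection{Conventions}\label{ssec:conv}
Fix $\eta\in(0,1]$. Let $f_1,\dots,f_k\in P_d(\F_q)$ be distinct, and let $\eta d\leq D\leq d$. Define
$$
E=\Bigl\lfloor\frac{D-2}{p}\Bigr\rfloor,\qquad
E'=\Bigl\lfloor\frac{E}{3^n}\Bigr\rfloor,\qquad
R=\Bigl\lfloor\frac{m(E')}{2}\Bigr\rfloor.
$$
Then, as $d\to\infty$,
\begin{equation}\label{eq:R}
R\sim\frac{m(D)}{2(3p)^n},\qquad\text{while}\qquad m(D)\geq\frac{(\eta d)^n}{n!}.
\end{equation}
We assume throughout that $d$ is large in terms of $n,p$ and $\eta$. The letter $C$ denotes a constant which depends only on $n$ and $k$, and which may change from line to line.

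Probabilities refer to a uniformly distributed element $h$ of $P_D(\F_q)$. Let $\Sigma(h)\subset K^n$ be the set of points which are isolated critical points of at least one of the polynomials $f_j+h$.

We shall use three standard consequences of the refined B\'ezout theorem \cite[\S12.3]{Fu}.

\begin{itemize}
\item[(B1)] The degrees of the irreducible components of the zero set of $i$ polynomials of degree at most $d$ have sum at most $d^i$. In particular $|\Sigma(h)|\leq kd^n$.
\item[(B2)] Suppose a closed subset of $\A^a\times\A^b$ is defined by polynomials of degree at most $1$ on the first factor and at most $d$ on the second. Then it has at most $\binom{a+b}{b}d^b$ irreducible components. This number is the degree of $\PP^a\times\PP^b$ with respect to $\mathcal O(1,d)$.
\item[(B3)] A closed subvariety of $\A^a_K$ of pure dimension $y$ and degree $\gamma$ has at most $\gamma q^y$ points with coordinates in $\F_q$.
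\end{itemize}

\subsection{Cyclic sets}
For a finite set $Z\subset K^n$, let $\rank_t(Z)$ be the rank of the evaluation map $P_t\to K^Z$. We say that $Z$ is {\it $t$-independent} if $\rank_t(Z)=|Z|$. The {\it rank} of $Z$, without qualification, is $\rank_E(Z)$.

\begin{definition}
The set $Z$ is {\it cyclic} if every element of $P_E$ which vanishes at all but one of the points of $Z$ vanishes on $Z$.
\end{definition}

This is the Cayley--Bacharach property in degree $E$. A union of cyclic sets is cyclic. So is the support of any linear relation among the evaluation functionals on $P_E$.

\begin{lem}\label{lem:cyclic}
If $Z$ is cyclic and $2a+1\leq E$, then $2\rank_a(Z)\leq\rank_E(Z)$.
\end{lem}
\begin{proof}
Let $T$ be a maximal $a$-independent subset of $Z$, and extend it to a maximal $E$-independent subset $T\amalg T'$. We must show that $|T'|\geq|T|$. Suppose not. Since $P_a\to K^T$ is onto, there is then a polynomial $b\in P_a$ which vanishes on $T'$, with $b(t_0)\neq0$ for some $t_0\in T$. For $t\in T$, choose $s_t\in P_a$ equal to $1$ at $t$ and to $0$ on $T\setminus\{t\}$.

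Let $z\in Z\setminus T$. Choose $l_t\in P_1$ with $l_t(t)=1$ and $l_t(z)=0$, and put $v=1-\sum_ts_tl_t$. Then $v$ vanishes on $T$ and $v(z)=1$. The product $bv\in P_E$ vanishes on $T\amalg T'$, and hence on $Z$, so $b(z)=0$.

Thus $b$ vanishes on $Z\setminus T$. It follows that $bs_{t_0}$ vanishes at every point of $Z$ except $t_0$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
The probability that $\Sigma(h)$ has a cyclic subset whose rank lies in $[R,2R]$ is at most $C^{d^n}q^{-R/3}$.
\end{prop}
\begin{proof}
We may fix the rank $\rho\in[R,2R]$. Let $a$ be the least integer with $m(a)>\rho/2$. Then $a\leq E'$, so that $2a+1\leq E$. Since $d$ is large we have $a\geq3n$, whence
$$
m(a)=\frac{a+n}{a}\,m(a-1)\leq\frac{2\rho}{3}.
$$
By Lemma \ref{lem:cyclic}, a cyclic set of rank $\rho$ lies in the zero set of some non-zero $Q\in P_a$. It also contains an $E$-independent set $\{z_1,\dots,z_\rho\}$. Each $z_i$ is an isolated critical point of some $f_{j_i}+h$, and at the cost of a factor $k^\rho$ we may fix the labels $j_1,\dots,j_\rho$.

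Let $I\subset(P_D\times P_a)\times(\A^n)^\rho$ be the set of all $(h,Q,z_1,\dots,z_\rho)$ such that
$$
\nabla(f_{j_i}+h)(z_i)=0\quad\text{and}\quad Q(z_i)=0\qquad(1\leq i\leq\rho).
$$
Let $I^\circ\subset I$ be the subset where $Q\neq0$, the $z_i$ are distinct and $E$-independent, and each $z_i$ is an isolated critical point of $f_{j_i}+h$. It is open in $I$, by the semicontinuity of fibre dimension. Let $Y$ be the closure of the image of $I^\circ$ in $P_D$. It suffices to bound the number of points of $Y$ in $P_D(\F_q)$, and for this we estimate the dimension and the degree of $Y$.

The possible $(Q,z_1,\dots,z_\rho)$ form a set of dimension at most $m(a)+(n-1)\rho$. For $g_1,\dots,g_n\in P_E$, the polynomial $\sum_lx_lg_l^p$ lies in $P_D$ and has gradient $(g_1^p,\dots,g_n^p)$. So when the $z_i$ are $E$-independent, the $n\rho$ linear conditions on $h$ are independent. Hence
\begin{equation}\label{eq:dim}
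\dim Y\leq m(D)+m(a)-\rho\leq m(D)-\rho/3.
\end{equation}

Next let $Y_y$ be the union of the irreducible components of $Y$ of dimension $y$. A general affine subspace $\Lambda\subset P_D$ of codimension $y$ meets $Y_y$ in $\deg Y_y$ distinct points. Each of them is isolated in $Y\cap\Lambda$ and lies in the image of $I^\circ$.

Let $h$ be one of these points, and let $I_\Lambda$ be the part of $I$ lying over $\Lambda$. The fibre $I^\circ_h$ is non-empty and open in $I_\Lambda$. On this fibre the tuple $(z_i)$ takes finitely many values, because the $z_i$ are isolated critical points. The group $\Pi$ of permutations of $\{1,\dots,\rho\}$ which preserve the labels acts freely on these values. Therefore $I_h^\circ$ has at least $|\Pi|\geq\rho!/k^\rho$ irreducible components.

The closures of all these components, as $h$ varies, are distinct irreducible components of $I_\Lambda$. So (B2) gives
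$$
\deg Y_y\leq\frac{k^\rho}{\rho!}\,2^{m(D)+m(a)+n\rho}\,d^{n\rho}\leq C^{d^n},
$$
where we have used $d^{n\rho}/\rho!\leq\exp(d^n)$. The Proposition now follows from \eqref{eq:dim} and (B3), on summing over $y$.
\end{proof}

\begin{cor}\label{cor:B}
Suppose that $\Sigma(h)$ has no cyclic subset with rank in $[R,2R]$. Then $\Sigma(h)$ has a Galois stable subset $B$, of rank less than $R$, with the following property. The evaluations at any $R$ distinct points of $\Sigma(h)\setminus B$ are linearly independent on
$$
W=\{g\in P_E\mid g\text{ vanishes on }B\}.
$$
\end{cor}
\begin{proof}
The union of two cyclic subsets of rank less than $R$ is cyclic of rank less than $2R$, and hence of rank less than $R$. So there is a largest such subset $B$, possibly empty, and it is Galois stable.

A non-trivial relation on $W$ among $R$ points outside $B$ extends to a relation on $P_E$ among these points and the points of $B$. Its support is cyclic of rank less than $2R$, and is therefore contained in $B$. This is impossible.
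\end{proof}

\subsection{Non-degenerate critical points}
Write $\Hess$ for the Hessian determinant. Let $G(h)\subset\Sigma(h)$ be the set of critical points of $f_1+h$ at which the polynomial
$$
J=\Hess(f_1+h)\prod_{j=2}^k(f_j-f_1)
$$
does not vanish. The sieve of \cite{P1} would not give an error term small enough for our purposes. We keep its device for making the partial derivatives independent, and combine it with a count of units.

\begin{prop}\label{prop:good}
The probability that $G(h)$ has rank less than $2R$ is at most $C^{d^n}q^{-R}$.
\end{prop}
\begin{proof}
Write
$$
h=h_0+\sum_{i=1}^nx_i^2b_i^p+\sum_{i=1}^nx_ig_i^p,
$$
where $h_0\in P_D(\F_q)$ and $b_i,g_i\in P_E(\F_q)$ are independent and uniformly distributed. Then $h$ is uniformly distributed.

The Hessian matrix of $f_1+h$ is that of $f_1+h_0$ plus the diagonal matrix with entries $2b_i^p$. If its leading principal minor of order $i-1$ is a non-zero polynomial, then so is that of order $i$, for all but at most one $b_i$. Hence $J\neq0$, except with probability at most $nq^{-m(E)}$. We fix $h_0$ and the $b_i$ such that $J\neq0$.

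Now $J$ is fixed, of degree at most $(n+k)d$. Moreover $\partial_i(f_1+h)=a_i+g_i^p$, with $a_i\in P_d(\F_q)$ fixed. Define
$$
V_i=\{z\in\A^n\mid J(z)\neq0,\ (a_l+g_l^p)(z)=0\text{ for }l\leq i\}.
$$
The Hessian matrix is invertible on $V_0$, so $V_i$ is smooth of pure dimension $n-i$. Also $V_n=G(h)$.

Put $t_i=\lfloor E/3^i\rfloor$, and say that $V_i$ is {\it large} if no non-zero element of $P_{t_i}$ vanishes on it. Clearly $V_0$ is large. If $V_n$ is large, then its rank is at least $m(E')\geq2R$. It therefore suffices to fix $g_1,\dots,g_{i-1}$ such that $V_{i-1}$ is large, and to bound the probability that $V_i$ is not.

If $V_i$ is not large, then some non-zero $Q\in P_{t_i}$ vanishes on it. We may take $Q$ to have coefficients in $\F_q$, since $V_i$ is Galois stable. Fix $Q$, and let $V=V_{i-1}\setminus\{Q=0\}$. The event that $Q$ vanishes on $V_i$ is the event that $a_i+g_i^p$ restricts to a unit on $V$.

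If $g\in P_{2t_i}$ vanishes on $V$, then $gQ\in P_{t_{i-1}}$ vanishes on $V_{i-1}$, so $g=0$. The additive map $g\mapsto g^p|_V$ on $P_E(\F_q)$ thus takes at least $q^{m(2t_i)}$ values. Hence $a_i+g_i^p$ restricts to any given function on $V$ with probability at most $q^{-m(2t_i)}$.

We next count the units on $V$ which are restrictions of elements of $P_d(\F_q)$. Let $\widetilde V$ be the normalisation of the closure of $V$ in $\PP^n_K$. By (B1), its degree with respect to the ample pullback of $\mathcal O(1)$ is at most $d^{n-1}$. The complement of $V$ in $\widetilde V$ is cut out by the product of $x_0$ and the homogenisation of $JQ$. It therefore consists of at most $(n+k+2)d^n$ prime divisors.

A unit of the kind in question, homogenised to degree $d$, cuts out an effective divisor of degree at most $d^n$, supported on these prime divisors. There are at most $2^{(n+k+3)d^n}$ such divisors. Two units with the same divisor have a ratio which is constant on each component of $\widetilde V$ and is defined over $\F_q$. There are at most $q^{d^{n-1}}$ such ratios.

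Summing over $Q$, we find that $V_i$ fails to be large with probability at most
$$
C^{d^n}q^{\,d^{n-1}+m(t_i)-m(2t_i)}.
$$
The subspaces $P_t$ and $x_1^tP_t$ of $P_{2t}$ meet in a line, so $m(2t)\geq2m(t)-1$. The exponent of $q$ is thus at most $d^{n-1}+1-2R$, which is at most $-R$ by \eqref{eq:R}.
\end{proof}

\section{Correlations of the discriminant}\label{sec:main}

\subsection{Restriction to $p$-th powers}
We keep the notation of \S\ref{ssec:conv}, so that $E\geq1$ and $pE\leq d-2$. For $f\in P_d$, let $\Phi_f$ be the polynomial function $g\mapsto\Delta(f+g^p)$ on $P_E$.

\begin{lem}\label{lem:factor}
Suppose that $\Phi_f\neq0$. Then $f$ has finitely many critical points in $K^n$, and
$$
\Phi_f(g)=c\prod_z\bigl(g(z)+f(z)^{1/p}\bigr)^{e_z},
$$
where $z$ runs over the critical points, $c\in K^\times$ and $e_z\geq1$. If $z$ is non-degenerate, then $e_z=p$.
\end{lem}
\begin{proof}
The homogenisation of $g^p$ to degree $d$ is divisible by $x_0^2$. So the singular points of $X_{f+g^p}$ at infinity do not depend on $g$, and as $\Phi_f\neq0$ there are none. The affine singular points are the critical points $z$ of $f$ with $f(z)+g(z)^p=0$.

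The zero set of $\Phi_f$ is therefore the union of the hyperplanes $H_z$ given by $g(z)=-f(z)^{1/p}$. These are distinct, because $E\geq1$. Hence they are finite in number, and the factorisation follows.

Let $z$ be non-degenerate, and take $g\in H_z$ lying on no other of these hyperplanes. The only singularity of $X_{f+g^p}$ is then a non-degenerate double point at $z$. The hypersurface over $K[[t]]$ defined by $f+g^p+t$ is a regular scheme. By \cite[Theorem 1.1]{PS}, a regular hypersurface over a discrete valuation ring has discriminant of valuation $1$ if the singular locus of its special fibre is a single rational non-degenerate double point. So $\Delta(f+g^p+t)$ has order $1$ in $t$, and $\Phi_f(g+t)=\Delta(f+g^p+t^p)$ has order $p$.
\end{proof}

\subsection{The main estimate}
We can now prove \eqref{eq:intro}.

\begin{thm}\label{thm:main}
Let $n,k\geq1$, let $p$ be an odd prime, and let $0<\eta\leq1$. There are constants $q_0$ and $d_0$, depending only on these data, with the following property. Let $q\geq q_0$ be a power of $p$, let $d\geq d_0$, and let $\eta d\leq D\leq d$. Then for all distinct $f_1,\dots,f_k\in P_d(\F_q)$, and all characters $\chi_1,\dots,\chi_k$ of $\F_q^\times$ which are not all trivial,
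$$
\Bigl|\sum_{h\in P_D(\F_q)}\ \prod_{j=1}^k\chi_j\bigl(\Delta(f_j+h)\bigr)\Bigr|\leq q^{(1-\delta)m(D)},
\qquad\text{where }\delta=\frac1{7(3p)^n}.
$$
\end{thm}
\begin{proof}
We may assume that $\chi_1$ is non-trivial. Partition $P_D(\F_q)$ into cosets of the subgroup $\{g^p\mid g\in P_E(\F_q)\}$. The sets $\Sigma(h)$ and $G(h)$ depend only on the coset of $h$.

Call a coset {\it exceptional} if $\Sigma(h)$ has a cyclic subset with rank in $[R,2R]$, or if $G(h)$ has rank less than $2R$. By Propositions \ref{prop:gap} and \ref{prop:good}, the exceptional cosets contribute at most $C^{d^n}q^{m(D)-R/3}$ to $|S|$.

Let $h$ lie in a coset which is not exceptional, and write $\Phi_j=\Phi_{f_j+h}$. The contribution of this coset is
\begin{equation}\label{eq:coset}
\sum_{g\in P_E(\F_q)}\prod_j\chi_j(\Phi_j(g)).
\end{equation}
Take $B$ and $W$ as in Corollary \ref{cor:B}. Since $B$ is Galois stable, $W$ is defined over $\F_q$. We split \eqref{eq:coset} into sums over the translates $A=g_0+W$ with $g_0\in P_E(\F_q)$.

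If some $\Phi_j$ vanishes identically on $A$, then the sum over $A(\F_q)$ is zero. Otherwise Lemma \ref{lem:factor} applies to each $\Phi_j$, and the factors which belong to points of $B$ are non-zero constants on $A$. We are then in the situation of Proposition \ref{prop:sum}, with $X=\Sigma(h)\setminus B$, $\lambda_z(g)=g(z)$, and
$$
T_z=\{-(f_j+h)(z)^{1/p}\mid z\text{ is a critical point of }f_j+h\}.
$$
By (B1) we have $M\leq kd^n$. Condition (1) of that Proposition is Corollary \ref{cor:B}.

To check condition (2), note that $G(h)$ has rank at least $2R$, while $B$ has rank less than $R$. So $G(h)\setminus B$ contains at least $R$ points. Let $z$ be one of them. The hyperplane $\lambda_z=-(f_1+h)(z)^{1/p}$ of $A$ has multiplicity $p$ in $\Phi_1$. It does not occur in $\Phi_j$ for $j\geq2$, because $f_j(z)\neq f_1(z)$ and the linear parts of the functions $\lambda_x$ are pairwise independent. The monodromy about it is therefore given by $\chi_1^p$, which is non-trivial since $p$ is prime to $q-1$.

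Proposition \ref{prop:sum} now shows that \eqref{eq:coset} has absolute value at most $C^{d^n}q^{m(E)-(R-1)/2}$. Adding up all the cosets, we obtain
$$
|S|\leq C^{d^n}q^{m(D)-R/3}.
$$
By \eqref{eq:R}, for large $d$ we have
$$
\frac R3-\delta\,m(D)\geq\frac{m(D)}{100(3p)^n}\geq\frac{(\eta d)^n}{100\,n!\,(3p)^n}.
$$
The Theorem follows, with $\log q_0=100\,n!\,(3p/\eta)^n\log C$.
\end{proof}

\begin{rk}
For $n=1$, take the $f_j$ monic of degree $d$ and $D=d-1$. Theorem \ref{thm:main} then gives the case of Chowla's conjecture proved in \cite{SS}, under a much more restrictive condition on $q$. We have not tried to optimise $q_0$ or $\delta$.
\end{rk}

\section{Applications to zeta functions}\label{sec:zeta}

In this section $D=d\geq d_0$ and $q\geq q_0$, where $d_0$ and $q_0$ are the constants of Theorem \ref{thm:main} for $2k$ shifts and $\eta=1$. We also assume that $q>k+1$.

\subsection{Sums over affine subspaces}
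Since Theorem \ref{thm:main} is uniform in the shifts and saves a power, we may impose a number of linear conditions proportional to $m(d)$.

\begin{prop}\label{prop:sub}
Let $f_1,\dots,f_k\in P_d(\F_q)$ be distinct, and let $\Lambda$ be any affine subspace of $P_d(\F_q)$. Let $\Lambda^\circ$ be the set of $h\in\Lambda$ such that all the hypersurfaces $X_{f_j+h}$ are smooth. Then for $a_1,\dots,a_k\in\F_q^\times$,
$$
\left|\#\{h\in\Lambda\mid\Delta(f_j+h)=a_j\text{ for all }j\}-\frac{|\Lambda^\circ|}{(q-1)^k}\right|
\leq(k+1)\,q^{(1-\delta/2)m(d)}.
$$
\end{prop}
\begin{proof}
Write $m=m(d)$ and $\varphi(h)=\prod_j\chi_j(\Delta(f_j+h))$, where the $\chi_j$ are not all trivial. For any character $\psi$ of the additive group $P_d(\F_q)$,
$$
\Bigl|\sum_h\varphi(h)\psi(h)\Bigr|^2\leq\sum_v\Bigl|\sum_h\varphi(h+v)\overline{\varphi(h)}\Bigr|.
$$
The $2k$ polynomials $f_j+v$ and $f_j$ are distinct for all but at most $k^2$ values of $v$. By Theorem \ref{thm:main}, the right side is at most $k^2q^m+q^{(2-\delta)m}$.

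The characteristic function of $\Lambda$ is a linear combination of characters $\psi$, with coefficients whose absolute values sum to $1$. Hence $|\sum_{h\in\Lambda}\varphi(h)|\leq(k+1)q^{(1-\delta/2)m}$. The statement follows from the orthogonality relations for $(\F_q^\times)^k$.
\end{proof}

\begin{ex}
Take $k=1$, $f_1=0$ and $\Lambda=P_d(\F_q)$. We see that the Milnor fibre $\Delta^{-1}(1)$ of the discriminant, and all its twists $\Delta^{-1}(a)$ with $a\in\F_q^\times$, have the same number of rational points up to an error $O(q^{(1-\delta/2)m(d)})$.
\end{ex}

\subsection{Signs of functional equations}
Let $n=2\nu+1$ be odd. For a smooth hypersurface $X\subset\PP^n$ over $\F_q$, let $\rho(X)$ be the multiplicity of $q^\nu$ as an eigenvalue of Frobenius on $H^{2\nu}(X,\Q_\ell)$. This is the order of the pole of the zeta function of $X$ at $s=\nu$, and $(-1)^{\rho(X)}$ is the sign in the functional equation of the middle factor. For surfaces, Tate's conjecture identifies $\rho(X)$ with the Picard number over $\F_q$.

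By the main theorem of \cite{Sa}, the determinant of Frobenius on $H^{2\nu}(X_f,\Q_\ell(\nu))$ is the quadratic character of $\pm\Delta(f)$, where the sign depends only on $n$ and $d$. Frobenius acts orthogonally on this space, so the determinant of its negative is $(-1)^{\rho(X_f)}$. Thus, for given $n,d$ and $q$, the two parities of $\rho(X_f)$ correspond to the two square classes of $\Delta(f)$ in $\F_q^\times$.

\begin{cor}\label{cor:indep}
Fix $q$ as above, and let $f_1,\dots,f_k\in P_d(\F_q)$ be distinct. Consider those $h\in P_d(\F_q)$ for which all the $X_{f_j+h}$ are smooth. The proportion of them for which
$$
\bigl(\rho(X_{f_1+h}),\dots,\rho(X_{f_k+h})\bigr)
$$
has any prescribed value modulo $2$ is $2^{-k}+O(q^{-\delta m(d)/2})$ as $d\to\infty$, uniformly in the $f_j$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{P1}, the proportion of smooth hypersurfaces tends to $\prod_{i=1}^{n+1}(1-q^{-i})$, which exceeds $1-1/(q-1)$. So the proportion of $h$ under consideration is at least $1-k/(q-1)>0$ for large $d$. Now apply Proposition \ref{prop:sub} with $\Lambda=P_d(\F_q)$.
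\end{proof}

\begin{cor}\label{cor:thin}
Fix $q$ as above, with $k=1$. Let $Z\subset\PP^{2\nu+1}$ be a smooth closed subvariety over $\F_q$, of pure dimension at most $\nu$. Among the smooth hypersurfaces $X$ of degree $d$ over $\F_q$ which contain $Z$, the proportion with $\rho(X)$ odd is $\frac12+O(q^{-\delta m(d)/3})$ as $d\to\infty$.
\end{cor}
\begin{proof}
The forms which vanish on $Z$ make up a subspace $\Lambda$ of codimension $O(d^\nu)=o(m(d))$. Since $2\dim Z<n$, the proportion of them which define smooth hypersurfaces tends to a positive limit \cite[Theorem 1.1]{P2}. The result follows from Proposition \ref{prop:sub} with $f_1=0$.
\end{proof}

\begin{ex}
Let $Z$ be a line in $\PP^3$. A smooth surface $X$ of degree $d\geq2$ which contains $Z$ has $\rho(X)\geq2$, because the classes of $Z$ and of a plane section are independent. By Corollary \ref{cor:thin}, asymptotically at least half of these surfaces have $\rho(X)\geq3$. Granting Tate's conjecture, each of those carries a further independent divisor class defined over $\F_q$.
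\end{ex}

\end{document}
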